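\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage{tikz-cd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\coAlg}{\mathrm{coAlg}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Filup}{\mathrm{Fil}^{\uparrow}}
\newcommand{\Fildown}{\mathrm{Fil}^{\downarrow}}
\DeclareMathOperator{\indec}{indec}
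\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\cofree}{cofree}
\DeclareMathOperator{\adic}{adic}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Filtered Koszul duality and a theorem of Heuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Heuts identifies the unit of operadic Koszul duality with nilcompletion and the counit with conilcompletion. We give a short proof, for any reduced operad in any presentably symmetric monoidal stable $\infty$-category, by reduction to graded objects. The statement about the counit needs a correction. Heuts describes conilcompletion in two ways: by truncating the cooperad, and by the adic filtration. We prove the theorem for the second description and show by example that it is false for the first.
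\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quillen's comparison of Lie algebras with cocommutative coalgebras \cite{quillen} and Moore's bar-cobar duality for associative algebras \cite{moore} are early cases of Koszul duality for algebras over an operad, a theory due to Ginzburg--Kapranov \cite{GK} and Getzler--Jones \cite{GJ}. For an operad $\cO$ in a stable $\infty$-category $\cC$, with bar construction $B\cO$, this duality is an adjoint pair
\[
\begin{tikzcd}[column sep = large]
\Alg_{\cO}(\cC) \ar[shift left]{r}{\indec} & \coAlg^{\mathrm{dp}}_{B\cO}(\cC) \ar[shift left]{l}{\prim}
\end{tikzcd}
\]
between algebras and divided power coalgebras. Working with an ind-conilpotent variant of the right-hand side, Francis--Gaitsgory \cite{FG} obtained an equivalence when the tensor product is pronilpotent, and Ching--Harper \cite{CH} obtained one for connected algebras. Heuts \cite{H} disproved the general conjecture made in \cite{FG}. In its place he described the unit and counit as completion maps \cite[Theorem 2.1]{H}. We prove his result in the following form.

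\begin{theorem*}[Theorem \ref{thm:main} and Proposition \ref{prop:adic}]
The unit of Koszul duality is the nilcompletion of an algebra. The counit is the map to a coalgebra from the colimit of its coradical filtration, which is also its cocompletion for the adic filtration. Hence Koszul duality is an equivalence precisely between the algebras and the coalgebras for which these maps are isomorphisms.
\end{theorem*}

Our hypotheses, and our statement about the unit, are those of \cite{H}. The statement about the counit differs in one respect. Heuts defines conilcompletion by truncating the cooperad $B\cO$, and asserts that the result agrees with cocompletion for the adic filtration. The two do not agree, and \emph{with the definition by truncations the theorem is false}. It fails for the free operad on one binary operation (Proposition \ref{prop:counterexample}). So we do not prove that version, and no proof of it is possible. Heuts's disproof of the Francis--Gaitsgory conjecture only involves the unit and is not affected.

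The proof has two ingredients: Koszul duality is an equivalence for positively graded objects, and it commutes with taking the associated graded of a filtration. To find the unit we give an algebra its universal decreasing filtration. To find the counit we use the constant increasing filtration. The argument does not need the equivalence between operads and cooperads \cite{ching}, the operads and cooperads (co)freely generated in low arities, the inductive decompositions of the $\infty$-categories of (co)algebras, or duality for truncated operads. These are the main steps in \cite{H}.

Several of the ideas we use are known. The graded equivalence is in essence a case of \cite[Proposition 4.1.2]{FG}. Heuts deduces it from his main theorem, whereas we argue in the opposite direction. We include a proof of it, which adapts inductions used for other purposes in \cite[Proposition 11.1 and Lemma 14.4]{H}. The method of adding a filtration in order to reduce to graded objects appears in Gaitsgory--Rozenblyum \cite[Chapter 6]{GR}, in Brantner--Mathew \cite[Section 4]{BM}, whose adic filtration of algebras we use, and in \cite[Section 8]{H}. The only other proof of Heuts's theorem that we know of is the point-set argument of Petersen--Roca i Lucio--Yalin \cite{PRY}. It applies to aritywise finite-dimensional operads over a field, in characteristic zero or in the nonsymmetric case. They describe the counit as the derived maximal conilpotent subcoalgebra, which is close in spirit to the description given here.

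\section{Main results}
\label{sec:results}

We fix a presentable stable symmetric monoidal $\infty$-category $\cC$ whose tensor product preserves colimits in each variable. Let $\cS$ be the $\infty$-category of symmetric sequences in $\cC$ in arities $\geq 1$, with composition product $\circ$ and unit $\one$. We also fix a reduced operad $\cO$, that is, an associative algebra in $\cS$ whose unit is an isomorphism in arity $1$. Its bar construction is the reduced cooperad $\cQ = B\cO = \one \circ_{\cO} \one$. We abbreviate the $\infty$-categories of $\cO$-algebras and of divided power $\cQ$-coalgebras to $\Alg(\cC)$ and $\coAlg(\cC)$, and write $\eta$ and $\varepsilon$ for the unit and counit of $(\indec, \prim)$. The definitions are recalled in Section \ref{sec:setup}.

For $A \in \cS$, let $\tau_n A$ be the result of replacing the terms of arity $>n$ by zero. Extension and restriction of scalars along the maps of operads $\cO \to \tau_n\cO$ give a tower of algebras $t_n X = \tau_n\cO \circ_{\cO} X$ under any algebra $X$. The map
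\[
\nu_X\colon X \to \varprojlim_n t_n X
\]
is the \emph{nilcompletion}, and $X$ is \emph{nilcomplete} when $\nu_X$ is an isomorphism.

For the dual notion, let $\Filup$ be the $\infty$-category of diagrams $W_1 \to W_2 \to \cdots$ in $\cC$, with Day convolution. The colimit functor respects tensor products, so it induces a functor
\[
u\colon \coAlg(\Filup) \to \coAlg(\cC).
\]

\begin{definition}
\label{def:conil}
The \emph{coradical filtration} $Y \mapsto r_\bullet Y$ is the right adjoint of $u$. The \emph{conilcompletion} of a coalgebra $Y$ is the counit $\varinjlim_n r_n Y \to Y$, and $Y$ is \emph{conilcomplete} when this map is an isomorphism.
\end{definition}

The definition refers only to coalgebras. For an ordinary noncounital coalgebra over a field, the same universal property describes the filtration by kernels of iterated comultiplications.

\begin{theorem}
\label{thm:main}
Let $X \in \Alg(\cC)$ and $Y \in \coAlg(\cC)$.
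\begin{itemize}
\item[(1)] There is a natural isomorphism $\prim\indec X \cong \varprojlim_n t_n X$ of algebras under $X$.
\item[(2)] The coradical filtration exists, and there is a natural isomorphism $\indec\prim Y \cong \varinjlim_n r_n Y$ of coalgebras over $Y$.
\end{itemize}
Consequently $\indec$ and $\prim$ restrict to an adjoint equivalence between nilcomplete algebras and conilcomplete coalgebras. At any other object the unit or counit is not an isomorphism.
\end{theorem}

We now compare Definition \ref{def:conil} with the two descriptions in \cite{H}. One of them uses the adic filtration $Y = a^1 Y \to a^2 Y \to \cdots$ of a coalgebra, which we recall in Section \ref{sec:comparison}. It presents the conilcompletion as the fiber of $Y \to \varinjlim_n a^n Y$ \cite[Remark 9.6]{H}. This description agrees with ours.

\begin{proposition}
\label{prop:adic}
For $Y \in \coAlg(\cC)$ there is a natural cofiber sequence
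\[
\varinjlim_n r_n Y \to Y \to \varinjlim_n a^n Y
\]
in $\cC$. In particular, $Y$ is conilcomplete if and only if $\varinjlim_n a^n Y \cong 0$.
\end{proposition}

The other description uses the subcooperad $\tau^n\cQ \to \cQ$ of arities $\leq n$. This map induces a left adjoint from divided power $\tau^n\cQ$-coalgebras to $\coAlg(\cC)$, whose counit is written $t^n Y \to Y$. In \cite[Definition 9.1]{H} the conilcompletion is defined as $\varinjlim_n t^n Y \to Y$.

\begin{proposition}
\label{prop:counterexample}
Let $\cC = \mathrm{Mod}_k$ for a field $k$ of characteristic zero, and let $\cO$ be the free operad on one binary operation with no symmetry. Then $\varinjlim_n t^n Y \to Y$ is an isomorphism for every coalgebra $Y$, but $\varepsilon_Y$ is not an isomorphism for $Y = \indec(\free k)$.
\end{proposition}

We prove Theorem \ref{thm:main} in Sections \ref{sec:setup}--\ref{sec:proof}, taking only definitions from \cite{H}. The two propositions are proved in Section \ref{sec:comparison}.

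\section{Algebras, coalgebras, and primitives}
\label{sec:setup}

In this section we recall the construction of the adjoint pair $(\indec,\prim)$, in a form that also applies to graded and filtered objects. We then check that it is compatible with functors preserving tensor products, limits, and colimits.

\subsection{Algebras}

An \emph{ambient category} $\cM$ is a nonunital commutative algebra in presentable $\cC$-modules. A \emph{morphism} of ambient categories is thus a $\cC$-linear, colimit-preserving, nonunital symmetric monoidal functor. The monoidal $\infty$-category $\cS$ acts on $\cM$ by
\[
A \circ V = \bigoplus_{n \geq 1} D_n^A(V), \qquad D_n^A(V) = (A(n) \otimes V^{\otimes n})_{h\Sigma_n},
\]
and morphisms are $\cS$-linear. Indeed, with arity $0$ allowed, symmetric sequences form the free presentably symmetric monoidal $\cC$-algebra on one object, and $\circ$ is defined by composing its endomorphisms. These act by precomposition on the unitalization of $\cM$, naturally in $\cM$.

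The action preserves colimits in $A$ and sifted colimits in $V$. So the $\infty$-category $\Alg(\cM)$ of left $\cO$-modules in $\cM$ is presentable, with limits and sifted colimits computed in $\cM$. For a right $\cO$-module $N$ in $\cS$ we have the relative product $N \circ_{\cO} X = |N \circ \cO^{\circ\bullet} \circ X|$, which is exact in $N$. Restriction along $\cO \to \one$ is the functor $\triv\colon \cM \to \Alg(\cM)$, with left adjoint $\cot X = \one \circ_{\cO} X$. The tower $t_n X$ is defined as before, with $t_0 X = 0$. Its layers are well known (see Harper--Hess \cite{HH}).

\begin{lemma}
\label{lem:layers}
For $n \geq 1$ there is a fiber sequence $D_n^{\cO}(\cot X) \to t_n X \to t_{n-1} X$ in $\cM$, natural in $X \in \Alg(\cM)$.
\end{lemma}
\begin{proof}
The fiber $N$ of $\tau_n\cO \to \tau_{n-1}\cO$ is a right $\cO$-module concentrated in arity $n$. The module map $N \to N \circ_{\cO} \one$, followed by projection to arity $n$, identifies it with the trivial module $\cO(n) \circ \one$. Hence $N \circ_{\cO} X \cong \cO(n) \circ (\one \circ_{\cO} X)$.
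\end{proof}

\subsection{Divided power coalgebras}

The following is the construction of \cite[Appendix A]{H}. Let $c\colon \cM \to \Pro(\cM)$ be the inclusion of the constant pro-objects. Its right adjoint $M$ takes the limit of a pro-object. The action of $\cS$ on $\cM$ extends to an action of $\Pro(\cS)$ on $\Pro(\cM)$. The truncations $\tau_n$ are lax monoidal, and hence so is
\[
\cS \to \Pro(\cS)\colon A \mapsto \widehat{A} = \{\tau_n A\}_n.
\]
This functor is in fact monoidal: the fiber of $\tau_n A \circ \tau_n B \to \tau_n(A \circ B)$ lies in arities from $n+1$ to $n^2$, so these fibers form a zero pro-object. There is a monoidal transformation $cA \to \widehat{A}$. For $V \in \cM$ it induces the canonical map
\begin{equation}
\label{eq:sumprod}
A \circ V = \bigoplus_n D_n^A(V) \longrightarrow \prod_n D_n^A(V) = M(\widehat{A} \circ cV).
\end{equation}

Let $\cE(\cM)$ be the $\infty$-category of left $\widehat{\cQ}$-comodules in $\Pro(\cM)$. We write $U$ for its forgetful functor and $\cofree$ for the right adjoint of $U$. The $\infty$-category of \emph{divided power coalgebras} is the full subcategory $\coAlg(\cM) \subseteq \cE(\cM)$ of those $Y$ for which $UY$ is constant.

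The cooperad $\cQ$ coacts from the left on the right $\cO$-module $\one$. Applying $- \circ_{\cO} X$ makes $\cot X$ a left $\cQ$-comodule, and the counit $\cot\triv V \to V$ exhibits $\cot\triv V$ as the cofree comodule $\cQ \circ V$. This is the usual identification of comonads $\cot\triv \cong \cQ \circ -$; see \cite[Lemma 3.3.4]{FG} and \cite[Section 3.4]{BCN}. By definition, $\indec X \in \coAlg(\cM)$ is obtained from the comodule $c(\cot X)$ by corestriction along $c\cQ \to \widehat{\cQ}$.

We will use two general facts about (co)modules in $\infty$-categories with an action of a monoidal $\infty$-category.
\begin{itemize}
\item[(a)] A coaugmented cosimplicial comodule is a limit diagram if it is \emph{$U$-split}, meaning that its underlying diagram is split. Every comodule $Y$ has a natural $U$-split resolution $Y \to (\cofree U)^{\bullet+1} Y$. The dual statements hold for modules \cite[Section 4.7.3]{HA}.
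\item[(b)] A right adjoint of a linear functor lifts to modules, together with the unit and counit. Dually, a left adjoint lifts to comodules \cite[Corollary 7.3.2.7]{HA}.
\end{itemize}

\begin{lemma}
\label{lem:prim}
The functor $\indec\colon \Alg(\cM) \to \cE(\cM)$ has a right adjoint $\prim$. It satisfies $\prim\cofree \cong \triv M$, and naturally in $Y$ we have
\[
\prim Y \cong \Tot\bigl(\triv M(\widehat{\cQ}^{\circ\bullet} \circ UY)\bigr),
\]
with codegeneracies induced by the counit $\cQ \to \one$.
\end{lemma}
\begin{proof}
The functor $U\indec = c\cot$ has right adjoint $\triv M$. Hence $\Map(\indec(-), \cofree W)$ is represented by $\triv MW$. By (a), the functor $\Map(\indec(-), Y)$ is a totalization of such functors, so it is represented by the stated totalization.
\end{proof}

The restriction of $\prim$ to $\coAlg(\cM)$ is the right adjoint that appears in Theorem \ref{thm:main}.

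\subsection{Change of ambient category}

Let $f\colon \cM \to \cN$ be a morphism of ambient categories. It is $\cS$-linear, so it induces functors on algebras and coalgebras, which we also denote by $f$. It preserves relative products, so it commutes with $\free$, $\triv$, $\cot$, $\indec$, and the tower $t_n$. By (b), it preserves colimits of algebras.

\begin{lemma}
\label{lem:basechange}
If $f$ preserves limits, then it commutes with $\prim$, and it carries the maps $\eta_X$, $\varepsilon_Y$, and $\nu_X$ to $\eta_{fX}$, $\varepsilon_{fY}$, and $\nu_{fX}$.
\end{lemma}
\begin{proof}
The claim about $\nu$ is clear. The others follow once the mate $\beta\colon f\prim \to \prim f$ of the left square below is an isomorphism:
\[
\begin{tikzcd}
\Alg(\cM) \ar{r}{\indec}\ar{d}{f} & \cE(\cM) \ar{r}{U}\ar{d}{f} & \Pro(\cM) \ar{d}{f} \\
\Alg(\cN) \ar{r}{\indec} & \cE(\cN) \ar{r}{U} & \Pro(\cN).
\end{tikzcd}
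\]
The mate $f\cofree \to \cofree f$ of the right square is an isomorphism by linearity. The mate $f\triv M \to \triv M f$ of the rectangle is an isomorphism because $f$ preserves limits. Hence $\beta$ is an isomorphism on cofree comodules. Both $f\prim$ and $\prim f$ send $U$-split diagrams to limit diagrams, so (a) shows that $\beta$ is an isomorphism in general.
\end{proof}

\section{Koszul duality for graded objects}
\label{sec:graded}

This section treats the ambient category $\Gr = \prod_{n \geq 1} \cC$ of positively graded objects, with Day convolution. We refer to the grading as \emph{weight}.

\begin{proposition}
\label{prop:graded}
In $\Gr$, the transformations $\nu$, $\eta$, and $\varepsilon$ are isomorphisms.
\end{proposition}
\begin{proof}
Every object $D_n^A(V)$ is concentrated in weights $\geq n$. It follows that \eqref{eq:sumprod} is an isomorphism. It also follows that the fiber $\fib(\cO \to \tau_n\cO) \circ_{\cO} X$ of $X \to t_n X$ is concentrated in weights $>n$. So $\nu$ is an isomorphism.

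\emph{The unit on trivial algebras.} Let $g\colon \indec\triv V \to \cofree(cV)$ be adjoint to the identity of $\triv V$. Then $\prim(g)$ is left inverse to $\eta_{\triv V}$, and $Ug$ is the canonical map $c(\cQ \circ V) \to \widehat{\cQ} \circ cV$. Put $A = \cQ^{\circ p}$. In degree $p$ of the cosimplicial object of Lemma \ref{lem:prim}, the map $g$ induces the second arrow in
\[
A \circ \cQ \circ V \longrightarrow M(\widehat{A} \circ c(\cQ \circ V)) \longrightarrow M(\widehat{A} \circ \widehat{\cQ} \circ cV).
\]
The first arrow and the composite are both of the form \eqref{eq:sumprod}. Hence $\prim(g)$ is an isomorphism, and so is $\eta_{\triv V}$.

\emph{The unit in general.} Given an algebra $X$, form the coaugmented cosimplicial algebra $X^p = (\triv\cot)^{p+1} X$, for $p \geq -1$. The diagram $\cot X^\bullet$ is split. Thus $\indec X^\bullet$ is $U$-split, and $\prim\indec X^\bullet$ is a limit diagram. Every functor preserves split diagrams, so each $D_n^{\cO}(\cot X^\bullet)$ is a limit diagram too. By Lemma \ref{lem:layers} and induction, so is each $t_n X^\bullet$, and therefore so is $X^\bullet \cong \varprojlim_n t_n X^\bullet$. Now
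\[
\eta\colon X^\bullet \to \prim\indec X^\bullet
\]
is a map of limit diagrams. It is an isomorphism in degrees $p \geq 0$, where $X^p$ is trivial. Hence it is an isomorphism in degree $-1$.

\emph{The counit.} By a triangle identity $\prim(\varepsilon)$ is an isomorphism, so it suffices to show that $\prim$ is conservative on $\coAlg(\Gr)$. Let $h$ be a map of coalgebras that is not an isomorphism. Let $F \in \Gr$ be the fiber of its underlying map, and let $n$ be the least weight with $F_n \neq 0$. For $j \geq 2$, the weight $n$ part of $D_j^A(V)$ only involves the weights $<n$ of $V$. Thus $D_j^A(h)$ is an isomorphism in weight $n$. By Lemma \ref{lem:prim}, the fiber of $\prim(h)$ in weight $n$ is the totalization of a cosimplicial object with terms
\[
\prod_{j \geq 1} \fib\bigl(D_j^{\cQ^{\circ p}}(h)\bigr)_n \cong \cQ^{\circ p}(1) \otimes F_n.
\]
Its codegeneracies are isomorphisms, since $\cQ \to \one$ is an isomorphism in arity $1$. It is therefore constant, with totalization $F_n \neq 0$. So $\prim(h)$ is not an isomorphism.
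\end{proof}

Together with Lemma \ref{lem:basechange}, this gives the following.

\begin{corollary}
\label{cor:gr}
A limit-preserving morphism of ambient categories $\cM \to \Gr$ sends all the maps $\nu_X$, $\eta_X$, and $\varepsilon_Y$ to isomorphisms. \qed
\end{corollary}

\section{The unit and the counit}
\label{sec:proof}

We now deduce Theorem \ref{thm:main}. Besides $\Filup$, we use the $\infty$-category $\Fildown$ of diagrams $W^1 \leftarrow W^2 \leftarrow \cdots$ in $\cC$. Both are ambient categories under Day convolution. For both, the colimit is a morphism $u$ to $\cC$. The associated graded is given respectively by
\[
\gr_n W = \cof(W_{n-1} \to W_n) \quad\text{and}\quad \gr_n W = \cof(W^{n+1} \to W^n),
\]
where $W_0 = 0$. It is symmetric monoidal \cite[Proposition 3.2.1]{Rot}, and it preserves limits and colimits because $\cC$ is stable. Thus Corollary \ref{cor:gr} applies to $\gr$ in both cases. We call a map a \emph{$\gr$-isomorphism} if $\gr$ inverts it.

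An object $W \in \Fildown$ is \emph{complete} if $\varprojlim_n W^n \cong 0$. Complete objects are closed under limits and extensions.

\begin{lemma}
\label{lem:completion}
Let $Z \to Z'$ be a $\gr$-isomorphism in $\Alg(\Fildown)$, with $Z'$ complete. Then $Z'$ is the initial complete algebra under $Z$.
\end{lemma}
\begin{proof}
Let $W$ be a complete algebra. Resolving $Z$ and $Z'$ by free algebras expresses $\Map_{\Alg}(Z',W) \to \Map_{\Alg}(Z,W)$ as the totalization of the maps
\[
\Map_{\Fildown}(\cO^{\circ p} \circ Z', W) \to \Map_{\Fildown}(\cO^{\circ p} \circ Z, W).
\]
The map $\cO^{\circ p} \circ Z \to \cO^{\circ p} \circ Z'$ is a $\gr$-isomorphism, so its cofiber is a constant diagram. The mapping spectrum from a constant diagram to $W$ vanishes, since $W$ is complete. Hence each displayed map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The morphism $u\colon \Fildown \to \cC$ is evaluation at $1$. It preserves limits and has the left adjoint $\ell V = (V \leftarrow 0 \leftarrow \cdots)$. The induced functor on algebras preserves limits and colimits, so it also has a left adjoint
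\[
\adic\colon \Alg(\cC) \to \Alg(\Fildown).
\]
Comparing right adjoints gives $\adic\free \cong \free\ell$ and $\cot\adic \cong \ell\cot$. The unit $X \to u\adic X$ is an isomorphism for free algebras, because $u\ell \cong \mathrm{id}$. Both sides preserve colimits, so it is an isomorphism for all $X$.

Put $Z = \adic X$. By Corollary \ref{cor:gr}, the maps
\[
\prim\indec Z \xleftarrow{\ \eta_Z\ } Z \xrightarrow{\ \nu_Z\ } \varprojlim_n t_n Z
\]
are $\gr$-isomorphisms. We claim that their targets are complete. For any $A \in \cS$, the object $D_j^A(\cot Z) \cong D_j^A(\ell\cot X)$ vanishes in filtration degrees $>j$, so it is complete. By Lemma \ref{lem:prim}, the left-hand target is a totalization of products of such objects. By Lemma \ref{lem:layers}, the right-hand target is a limit of finite extensions of such objects. This proves the claim.

By Lemma \ref{lem:completion} the two targets have the same universal property. They are therefore isomorphic under $Z$, naturally in $X$. Now apply $u$, which by Lemma \ref{lem:basechange} carries $\eta_Z$ to $\eta_X$ and $\nu_Z$ to $\nu_X$.

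(2) On $\Filup$ the functor $\gr$ is conservative. So Corollary \ref{cor:gr} shows that $\indec\colon \Alg(\Filup) \to \coAlg(\Filup)$ is an equivalence. Since $u$ commutes with $\indec$, this equivalence identifies $u\colon \coAlg(\Filup) \to \coAlg(\cC)$ with the composite
\[
\Alg(\Filup) \xrightarrow{\ u\ } \Alg(\cC) \xrightarrow{\indec} \coAlg(\cC).
\]
By (b), the first functor has a right adjoint $\con$ given by constant diagrams, and the counit $u\con \to \mathrm{id}$ is an isomorphism. Hence the composite has a right adjoint, and its counit is
\[
\indec(u\con\prim Y) \cong \indec\prim Y \xrightarrow{\ \varepsilon_Y\ } Y.
\]
This proves (2), with $r_\bullet Y = \indec(\con\prim Y)$.

Finally, any adjunction restricts to an equivalence between the objects at which the unit is invertible and those at which the counit is invertible. By (1) and (2), these are the nilcomplete algebras and the conilcomplete coalgebras.
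\end{proof}

\begin{remark}
The graded algebra $P = \gr(\con\prim Y)$ is concentrated in weight $1$. It is trivial, since $P \to \triv\cot P$ followed by projection to weight $1$ is an isomorphism. Hence $\gr r_\bullet Y \cong \cQ \circ P$, that is,
\[
\cof(r_{n-1} Y \to r_n Y) \cong D_n^{\cQ}(\prim Y).
\]
These are the layers that \cite[Theorem 9.3(4)]{H} ascribes to the objects $t^n Y$.
\end{remark}

\section{Adic filtrations and truncated cooperads}
\label{sec:comparison}

In this final section we prove Propositions \ref{prop:adic} and \ref{prop:counterexample}, which relate Theorem \ref{thm:main} to its formulation in \cite{H}.

\subsection{The adic filtration}

We recall the definition from \cite[Section 8.2]{H}. Let $\mathrm{fil}(\cC)$ be the ambient category of diagrams $W^1 \to W^2 \to \cdots$ with the right Day convolution
\[
(V \otimes W)^n = \varprojlim_{i+j \geq n} V^i \otimes W^j.
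\]
This construction is dual to that of $\Fildown$. It has limit-preserving morphisms to $\cC$ and to $\Gr$, given by $uW = W^1$ and $\gr_n W = \fib(W^n \to W^{n+1})$. The \emph{adic filtration} $a^\bullet$ is the right adjoint of $u\colon \coAlg(\mathrm{fil}(\cC)) \to \coAlg(\cC)$. By (b), applied to pro-objects, constant diagrams give a fully faithful left adjoint of this functor. Its right adjoint is then fully faithful too, so $a^1 Y \cong Y$.

\begin{proof}[Proof of Proposition \ref{prop:adic}]
Pass to right adjoints in $u\indec \cong \indec u$. Using (b), we find that $\prim a^\bullet Y$ has underlying diagram $(\prim Y \to 0 \to \cdots)$. The $j$th tensor power of this diagram vanishes in degrees $>j$, and so has colimit zero. By the bar formula for $\cot$, the diagram underlying $\indec\prim a^\bullet Y$ has colimit zero as well.

By Corollary \ref{cor:gr}, the counit $\indec\prim a^\bullet Y \to a^\bullet Y$ is a $\gr$-isomorphism. Its cofiber is therefore a constant diagram, and taking colimits shows that its value is $\varinjlim_n a^n Y$. Applying $u$ and Lemma \ref{lem:basechange}, we obtain a cofiber sequence
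\[
\indec\prim Y \xrightarrow{\ \varepsilon_Y\ } Y \longrightarrow \varinjlim_n a^n Y.
\]
Theorem \ref{thm:main}(2) identifies the first map with the conilcompletion.
\end{proof}

\subsection{A counterexample}

The only result used below is Theorem \ref{thm:main}(1), which is also the first assertion of \cite[Theorem 2.1]{H}. So the example shows that the two assertions of that theorem contradict each other when conilcompletion is defined by truncations.

\begin{proof}[Proof of Proposition \ref{prop:counterexample}]
Let $E$ be the symmetric sequence with $k[\Sigma_2]$ in arity $2$ and zero elsewhere, so that $\cO$ is free on $E$. Splitting a tree at its root gives a cofiber sequence of right $\cO$-modules $E \circ \cO \to \cO \to \one$. Applying $- \circ_{\cO} \one$ and $- \circ_{\cO} X$ yields
\[
\cQ \cong \one \oplus \Sigma E \qquad\text{and}\qquad \cot X \cong \cof(X \otimes X \xrightarrow{\ \mu\ } X),
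\]
where $\mu$ is the multiplication. By the first formula, $\tau^n\cQ \to \cQ$ is an isomorphism for $n \geq 2$. Hence so is $t^n Y \to Y$, for every $Y$. This proves the first claim.

Now let $F = \free k$ and $Y = \indec F$. The object underlying $Y$ is $\cot F \cong k$. The algebra $F$ has as a basis the nonassociative monomials in one variable $x$, and $t_n F$ is its quotient by the monomials of degree $>n$. By Theorem \ref{thm:main}(1), the algebra $\prim Y$ is the discrete algebra $\widehat{F}$ of all formal series in these monomials. If $\varepsilon_Y$ were an isomorphism, then
\[
\pi_0 \cot \widehat{F} = \mathrm{coker}(\mu\colon \widehat{F} \otimes_k \widehat{F} \to \widehat{F})
\]
would be one-dimensional.

To a series $z$ assign the matrix, indexed by pairs of monomials $(v,w)$, whose entry is the coefficient of $v \cdot w$ in $z$. A monomial of degree $\geq 2$ is a product of two monomials in exactly one way. So the matrix of a product of two series has rank at most one, and every element of the image of $\mu$ has a matrix of finite rank. Such an element also has no linear term. But the series
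\[
s = \sum_w w \cdot w,
\]
summed over all monomials, has the infinite identity matrix. Hence $x$ and $s$ are linearly independent in the cokernel of $\mu$, and $\varepsilon_Y$ is not an isomorphism.
\end{proof}

\begin{remark}
The example reflects the familiar fact that a completion need not be complete \cite[Tag 05JA]{stacks}, which is also what Heuts uses against the Francis--Gaitsgory conjecture. The step of \cite{H} that it contradicts is Lemma 8.7, on which Theorem 9.3(4) and Remark 9.6 there depend. That lemma asserts that a coalgebra over a truncated cooperad has a finite adic filtration. For our $Y$, Proposition \ref{prop:adic} gives $\varinjlim_n a^n Y \neq 0$. The proof of the lemma takes the restriction of $\mathrm{fil}(\cC)$ to degrees $\geq m$ to be symmetric monoidal. This fails already for $m=2$: the restriction kills $W = (k \to 0 \to \cdots)$, but it does not kill $W \otimes W$.
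\end{remark}

\begin{thebibliography}{99}

\bibitem{BCN}
D.L.B. Brantner, R.~Campos, and J.~Nuiten.
\newblock PD operads and explicit partition Lie algebras.
\newblock {\em Memoirs of the American Mathematical Society}, 315(1597), 2025.
\newblock Numbering as in arXiv:2104.03870.

\bibitem{BM}
D.L.B. Brantner and A.~Mathew.
\newblock Deformation theory and partition Lie algebras.
\newblock arXiv:1904.07352.

\bibitem{ching}
M.~Ching.
\newblock Bar-cobar duality for operads in stable homotopy theory.
\newblock {\em Journal of Topology}, 5(1):39--80, 2012.

\bibitem{CH}
M.~Ching and J.E. Harper.
\newblock Derived Koszul duality and TQ-homology completion of structured ring spectra.
\newblock {\em Advances in Mathematics}, 341:118--187, 2019.

\bibitem{FG}
J.~Francis and D.~Gaitsgory.
\newblock Chiral Koszul duality.
\newblock {\em Selecta Mathematica}, 18(1):27--87, 2012.

\bibitem{GR}
D.~Gaitsgory and N.~Rozenblyum.
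\newblock {\em A study in derived algebraic geometry. Volume II: Deformations, Lie theory and formal geometry}.
\newblock American Mathematical Society, 2017.

\bibitem{GJ}
E.~Getzler and J.D.S. Jones.
\newblock Operads, homotopy algebra and iterated integrals for double loop spaces.
\newblock arXiv:hep-th/9403055.

\bibitem{GK}
V.~Ginzburg and M.~Kapranov.
\newblock Koszul duality for operads.
\newblock {\em Duke Mathematical Journal}, 76(1):203--272, 1994.

\bibitem{HH}
J.E. Harper and K.~Hess.
\newblock Homotopy completion and topological Quillen homology of structured ring spectra.
\newblock {\em Geometry \& Topology}, 17(3):1325--1416, 2013.

\bibitem{H}
G.~Heuts.
\newblock Koszul duality and a conjecture of Francis--Gaitsgory.
\newblock arXiv:2408.06173.
\newblock Numbering as in the version with Appendices A and B.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher algebra}.
\newblock Available from the author's webpage, 2017.

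\bibitem{Rot}
J.~Lurie.
\newblock Rotation invariance in algebraic K-theory.
\newblock Available from the author's webpage, 2015.

\bibitem{moore}
J.C. Moore.
\newblock Differential homological algebra.
\newblock In {\em Actes du Congr\`es International des Math\'ematiciens (Nice, 1970)}, volume~1, pages 335--339.

\bibitem{PRY}
D.~Petersen, V.~Roca i Lucio, and S.~Yalin.
\newblock Unifying Koszul dualities via point-set models.
\newblock arXiv:2603.29910, 2026.

\bibitem{quillen}
D.G. Quillen.
\newblock Rational homotopy theory.
\newblock {\em Annals of Mathematics}, 90(2):205--295, 1969.

\bibitem{stacks}
The Stacks project.
\newblock https://stacks.math.columbia.edu.

\end{thebibliography}

\end{document}
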